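\documentclass[pre,twocolumn,amsmath,amssymb]{revtex4}
\begin{document}
\newcommand{\Prob}{\mathrm{Prob}}

\title{Hopping exponent 3/2 for localized Lyapunov vectors in brick accumulation models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the brick accumulation picture of a dilute hard-disk chain, the leading Lyapunov vector sits on the highest brick and moves by hops. Simulations suggested that the hopping rate decays as a power of the distance, with an unexplained exponent near $1.7$. We prove that the exponent is $3/2$ in two versions of the model. In the first, rounded bricks of random thickness fall at independent uniform positions on a ring of length $N$. Without knowing the stationary state, we show that hops longer than $\ell$ occur at the rate $\ell^{-1/2}$, up to powers of $\ln N$. In the second, the original unit bricks fall in a helical order. Here we obtain the hopping rate exactly, and the approximate formula of Taniguchi and Morriss becomes its exact thermodynamic limit. Unit lattice bricks in uniformly random order are not covered.
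\end{abstract}
\maketitle

\section{Introduction}

In a chaotic system, almost every small perturbation turns toward the Lyapunov vector of the largest Lyapunov exponent. In extended systems this vector is concentrated on a small region, which wanders through the system. Pikovsky and Politi related this behavior to surface growth: the logarithm of the local amplitude resembles a Kardar-Parisi-Zhang (KPZ) interface, and the localized region is its summit \cite{Pik98}. For dilute hard disks the interface is given by the clock model \cite{Zon98}, and the localization is especially sharp \cite{Tan03,Mor12}.

Taniguchi and Morriss studied the motion of this region for disks in a narrow channel \cite{Tan05}. They found that the rate of hops decreases with the distance $h$, roughly as $|h|^{-\beta}$ with $\beta\approx1.7$. They reproduced the data by simulating a model of accumulating bricks. They also proposed an approximate formula, a multiple sum which treats the height differences as independent. Whether either approach really gives a power law was left open.

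Related results are known for interfaces with an explicit distribution. The distance between the two highest points of a random walk has been computed \cite{Maj13}. For the KPZ fixed point, the probability of two almost equal peaks and the times at which the maximizer is not unique were studied in Refs.~\cite{Cor21,Dau22}. These works suggest $\beta=3/2$, but they rely on random-walk or Brownian statistics. For ballistic deposition, the family to which the brick model belongs, the stationary state is unknown. The best bounds that we know of place the height variance between $\ln t$ and $t$ \cite{Pen08,Sud26}. Very recent preprints, reviewed in Ref.~\cite{Kol26}, report KPZ scaling limits for planar first- and last-passage percolation. Such a limit does not by itself determine a hopping rate, which depends on ties of microscopic size with the highest point of a ring.

The aim of this paper is to prove $\beta=3/2$, and we do so for two versions of the brick model. The first keeps the uniformly random order of the bricks, but gives them continuous positions, rounded shapes and random thicknesses. This is our main result, and it uses no exact solution. Its starting point is an integration by parts in the noise, an idea which we take from the work of Gu and Quastel on the KPZ equation \cite{Gu24}. We adapt it to Poisson bricks and to the summit of a ring. The second version keeps the unit bricks, the lattice and the definition of a hop of Ref.~\cite{Tan05}, and changes only the order of the collisions. Its solution also settles the open question for the multiple sum.

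The paper is arranged as follows. Section~\ref{model} defines the rounded bricks and states the main theorem. In Sec.~\ref{sumrule} we derive a sum rule, from which the theorem is deduced in Sec.~\ref{hopping}. Section~\ref{exact} treats the unit bricks, and Sec.~\ref{conclusion} contains concluding remarks. Three appendices prove the estimates used in Secs.~\ref{sumrule} and \ref{hopping}.

\section{Brick Accumulation Model with Rounded Bricks}
\label{model}

In Ref.~\cite{Tan05} the Lyapunov vector has an amplitude of order $\rho^{-\mathcal K_j}$ on disk $j$, where $\rho$ is the density. A collision of disks $j$ and $j+1$ replaces both heights by $\max\{\mathcal K_j,\mathcal K_{j+1}\}+1$. In terms of the landing height $K(j)=\max\{\mathcal K_j,\mathcal K_{j+1}\}$, a brick dropped at $x$ acts as
\begin{equation}
K(y)\to\max\{K(y),\,K(x)+\xi-W(y-x)\}.
\label{rule}
\end{equation}
Here $\xi=1$, and $W$ is the square well which vanishes on $[-1,1]$ and is infinite outside. At finite density the thickness $\xi$ fluctuates, as shown in Appendix B of Ref.~\cite{Tan05}.

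We use the rule (\ref{rule}) on a continuous ring of length $N$, starting from $K=0$. Distances are measured along the ring. Bricks fall as a Poisson process with rate one per unit length and time. The shape $W$ is even and twice continuously differentiable, with $W(0)=0$ and
\begin{gather}
|W'|\le c,\qquad W(x)\ge c|x|-b,\nonumber\\
W''(x)\ge c_0(1+|x|)^{-m}
\label{shape}
\end{gather}
for some positive constants $c,b,c_0,m$. An example, up to an additive constant, is
\[
\frac c2\left[\sqrt{(x-1)^2+\varepsilon^2}+\sqrt{(x+1)^2+\varepsilon^2}\right],
\]
which tends to the square well as $\varepsilon\to0$ and then $c\to\infty$. The thicknesses are independent, with a density $\varphi$ on $(1,\infty)$ and tail $G(u)=\Prob(\xi>u)$. For some constant $\kappa$ we assume
\begin{equation}
\kappa^{-1}\le\varphi(u)/G(u)\le\kappa\qquad(u>1).
\label{hazard}
\end{equation}
It follows that $G(u+v)\ge e^{-\kappa v}G(u)$ for all $u$ and all $v\ge0$. For instance, $\xi-1$ may be exponential with an arbitrarily small mean.

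Let $M=\max K$, and let $X$ be the position of the highest brick. The slope of $K$ never exceeds $c$, so a brick thicker than $cN$ erases the earlier profile. Hence $K-M$ converges in total variation to a unique stationary law. A hop occurs when a new brick rises above $M$. The stationary rate of hops of length at least $\ell$ is
\begin{equation}
\Pi_N(\ell)=\left\langle\int_{|x-X|\ge\ell}G\big(M-K(x)\big)\,dx\right\rangle .
\end{equation}
We write $L=\ln N$. Constants $C$ depend only on $W$ and $\varphi$, and may change from line to line.

\begin{description}
\item[$\langle${\it Theorem 1}$\rangle$]
{\it Assume Eqs.~(\ref{shape}) and (\ref{hazard}). There is a constant $C$ such that, for all large $N$ and all $1\le\ell\le N/L^C$,}
\begin{equation}
L^{-C}\ell^{-1/2}\le\Pi_N(\ell)\le L^{C}\ell^{-1/2}.
\label{main}
\end{equation}
\end{description}
This is the integrated form of the law $|h|^{-3/2}$. It fixes the exponent on every scale $\ell=N^\alpha$ with $0<\alpha<1$.

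The proof uses a path representation. A {\it chain} is a sequence of bricks in time order, followed by an end point $y$. Its weight is the sum of the thicknesses minus the sum of $W$ over its steps, and the empty chain has weight zero. Iterating Eq.~(\ref{rule}) shows that $K_t(y)$, the profile at time $t$, is the largest weight of a chain ending at $y$. Since $\xi$ has a density, the best chain to a given point or arc is almost surely unique. Two optimal chains which share a brick therefore coincide before it.

\section{Sum Rule for the Branching of Chains}
\label{sumrule}

Fix a time $t$ and put $K=K_t$. For a closed arc $I_i$, possibly a single point, let $F_i=\max_{I_i}K$. We call its optimal chain ``chain $i$.'' Now insert a test brick at position $x$ and time $s$, with any real thickness $u$. Then
\begin{equation}
F_i=\max\{F_i^0,\;K_s(x)+u+V_i(x)\}.
\label{test}
\end{equation}
Here $F_i^0$ is the value without the test brick, and $V_i(x)$ is the best weight of a continuation from $x$ to $I_i$ through later bricks. Equation (\ref{shape}) gives $W(v+v')\le W(v)+W(v')+2b$, so the test brick has no effect for $u\le-2b$.

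Let $\theta_i=1$ if $F_i>F_i^0$, and $\theta_i=0$ otherwise. Let $\pi_i=V_i'(x)$. This equals $W'(x_i-x)$, where $x_i$ is the first point of the best continuation. Almost everywhere $\partial_uF_i=\theta_i$ and $\partial_xF_i=\theta_i(K_s'+\pi_i)$, so that
\begin{align}
J_{ik}&\equiv\partial_xF_k\,\partial_uF_i-\partial_uF_k\,\partial_xF_i\nonumber\\
&=\theta_i\theta_k(\pi_k-\pi_i).
\end{align}
This vanishes unless chains $i$ and $k$ separate at the test brick.

Let $A$ and $U$ be linear combinations of the $F_i$, and let $\dot U$ be the derivative of $U$ when all arcs are shifted to the right. Shifting the arcs is the same as shifting all bricks the other way, so $\dot U=-\sum_p\partial U/\partial x_p$, summed over the bricks $p$. We apply the Mecke formula \cite{Las17}: for the Poisson set $\omega$ of bricks $p=(x,s,u)$,
\[
\Big\langle\sum_{p\in\omega}f(p,\omega)\Big\rangle
=\int\big\langle f(p,\omega\cup\{p\})\big\rangle\,\varphi(u)\,dx\,ds\,du .
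\]
For a locally Lipschitz function $\phi$ it gives
\[
\langle\phi(A)\dot U\rangle=-\int ds\,du\,\varphi(u)\left\langle\oint\phi(A)\,\partial_xU\,dx\right\rangle .
\]
The loop integral is zero at $u=-2b$. Green's formula, which holds for Lipschitz functions, turns it into an integral over all smaller thicknesses. The result is
\begin{equation}
\langle\phi(A)\dot U\rangle=\int\! d\nu\,\big\langle\phi'(A)(\partial_xA\,\partial_uU-\partial_uA\,\partial_xU)\big\rangle ,
\label{parts}
\end{equation}
where $d\nu=G(u)\,dx\,ds\,du$ on $0<s<t$ and $u>-2b$.

To study hops we take $\ell\le N/2$ and the three arcs
\[
I_0=\{y\},\quad I_1=[y,y+\ell],\quad I_2=[y+\ell,y+N].
\]
The difference $D=D(y)=F_1-F_2$ is small when $I_1$ and $I_2$ compete for the summit. For $A=D$ and $U=F_0-F_2$, the Jacobian in Eq.~(\ref{parts}) is
\begin{equation}
J=J_{01}+J_{12}+J_{20}\ge0 .
\label{sign}
\end{equation}
The sign is proved in Appendix~\ref{ordering}.

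On the left of Eq.~(\ref{parts}) we have $\dot F_0=K'(y)$ and $F_2=M-\max\{D,0\}$. Thus $\phi(D)\dot F_2$ is a total derivative in $y$, and its mean is zero. Choosing $\phi(v)=\int_j^{j+1}\mathbf 1_{\{v>w\}}dw$ and averaging over $y$, we obtain the sum rule
\begin{align}
B_j&\equiv\int d\nu\,\big\langle J\,\mathbf 1_{\{j\le D<j+1\}}\big\rangle\nonumber\\
&=\frac1N\int_j^{j+1}\!dw\left\langle\oint K'(y)\,\mathbf 1_{\{D(y)>w\}}\,dy\right\rangle .
\label{sum}
\end{align}
The first line counts near ties, with a weight attached to the branching of the chains. The second involves only the shape of the profile.

\section{Hopping Rate for Rounded Bricks}
\label{hopping}

We take $t$ large at fixed $N$, and let $t\to\infty$ in the resulting inequalities. For integer $j$ put $q_j=\Prob(j\le D<j+1)$. The appendices show that $q_j$ and $B_j$ are comparable. In one direction there is a constant $R_0\ge1$ with
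\begin{equation}
B_0\le C\,\Prob(|D|\le R_0).
\label{upper}
\end{equation}
In the other direction, for each fixed $\eta\in(0,1/2)$, large $N$ and $2L^3\le\ell\le N/2$,
\begin{equation}
q_j\le\frac{L^C}N+\sum_{|i-j|\le1}\left(L^CB_i+C_1\eta\,q_i\right),
\label{lower}
\end{equation}
where $C_1$ does not depend on $\eta$.

Define the set of points near the summit, and its radius, by
\[
S_R=\{x:K(x)\ge M-R\},\quad \Delta_R=\max_{x\in S_R}|x-X|.
\]
Appendix~\ref{estimates} also bounds the length of this set,
\begin{equation}
\langle|S_R|\rangle\le Ce^{\kappa R},
\label{size}
\end{equation}
and shows that, with probability at least $1-N^{-2}$,
\begin{equation}
|K(x)-K(x')|\le CL\sqrt{1+|x-x'|}
\label{holder}
\end{equation}
for all $x$ and $x'$.

We first bound the loop integral in Eq.~(\ref{sum}). For $w\ge0$, the condition $D(y)>w$ means $S_w\subset(y,y+\ell)$. If this is possible, let $[x_-,x_+]$ be the shortest arc containing $S_w$. Then $y$ ranges over $(x_+-\ell,x_-)$, and the integral is
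\begin{equation}
K(x_-)-K(x_+-\ell)=M-w-K(x_+-\ell)\ge0 .
\label{loop}
\end{equation}
For $w<0$, the condition means that $I_1$ meets $\{K>M+w\}$. The allowed $y$ either fill the ring, which gives zero, or form arcs $(y_1,y_2)$ of length at least $\ell$. Since $K(y_2)=K(y_1+\ell)=M+w$, each arc contributes $K(y_1+\ell)-K(y_1)$. There are at most $C|S_{|w|+1}|$ such arcs, because their right ends lie in $S_{|w|}$ and are at least $\ell$ apart. Equations (\ref{size}) and (\ref{holder}) now give
\[
B_j\le CL\,e^{\kappa j_-}\sqrt\ell/N,\qquad j_-=\max\{-j,0\}.
\]

Let $\mu=\sup_je^{-\kappa j_-}q_j$, which is at most one. By Eq.~(\ref{lower}),
\[
\mu\le L^C\sqrt\ell/N+3C_1e^\kappa\eta\,\mu .
\]
Fixing $\eta$ small enough, we get $q_j\le L^C\sqrt\ell/N$ for all $j\ge0$. If $\Delta_R\ge\ell$ and $X\in(y,y+\ell)$, then $0\le D\le R$. Since $X$ is uniform and independent of $\Delta_R$, it follows that
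\begin{equation}
\Prob(\Delta_R\ge\ell)\le L^CR/\sqrt\ell\qquad(R\ge1).
\label{twin}
\end{equation}
This inequality is trivial for $\ell<2L^3$ and for $\ell>N/2$, so it holds for all $\ell>0$.

Next we prove the upper bound in Theorem 1. By Eq.~(\ref{hazard}), hops of length at least $\ell$ which raise $M$ by at least one have a rate of at least $e^{-\kappa}\Pi_N(\ell)$. Their number in a unit time is at most the increase $\delta M$ of $M$ in that time. If one occurs, both of its end points lie in $S_{\delta M}$ at the end of the interval, because heights never decrease. Hence $\Delta_{\delta M}\ge\ell/2$. By Eq.~(\ref{chain}) below, values $\delta M>CL$ contribute less than $1/N$ to the mean of $\delta M$. Therefore
\[
\Pi_N(\ell)\le CL\,\Prob(\Delta_{CL}\ge\ell/2)+\frac CN\le\frac{L^C}{\sqrt\ell}.
\]

For the lower bound, let $L^C\le\ell\le N/2$. By Eq.~(\ref{twin}) we can choose $R=\sqrt\ell/L^{C'}\ge2$ so that $\Delta_R<\ell/3$ with probability at least $1/2$. On this event, for $0\le w\le1$, the point $x_+-\ell$ lies outside $S_R$. The expression (\ref{loop}) is then at least $R-1$. Equations (\ref{sum}) and (\ref{upper}) give
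\begin{equation}
N\,\Prob(|D|\le R_0)\ge\sqrt\ell/L^C .
\label{many}
\end{equation}

The left side is the mean length of the set of $y$ for which both $I_1$ and $I_2$ meet $S_{R_0}$. Take $1\le\ell'\le\ell$, and let $\sigma$ be the length of $\{x\in S_{R_0+c}:|x-X|\ge\ell'\}$. Then $\Pi_N(\ell')\ge G(R_0+c)\langle\sigma\rangle$. There are two cases.

If $\Delta_{R_0}<\ell'+1$, one end of $I_1$ must be within $\Delta_{R_0}$ of $X$. The set of $y$ then has length at most $4\Delta_{R_0}$. By Eq.~(\ref{twin}), this case contributes at most $L^C\sqrt{\ell'}$ to the mean.

Otherwise, consider the points of $S_{R_0}$ at distance at least $\ell'+1$ from $X$. Their unit neighborhoods are counted in $\sigma$. So $\sigma\ge2$, and these points can be covered by at most $\sigma/2$ arcs of length four. The set of $y$ then has length at most $C\ell\sigma$.

Equation (\ref{many}) thus implies
\[
\sqrt\ell/L^C\le L^C\sqrt{\ell'}+C\ell\,\Pi_N(\ell').
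\]
Taking $\ell/\ell'$ to be a sufficiently large power of $L$, we obtain $\Pi_N(\ell')\ge L^{-C}/\sqrt{\ell'}$. This proves Theorem 1.

\section{Exact Hopping Rate for Unit Bricks}
\label{exact}

We now return to unit bricks on a lattice. The multiple sum of Ref.~\cite{Tan05} is built from the distribution
\[
\Lambda(v)=\mathcal W a^{|v|},\qquad \mathcal W=\frac{1-a}{1+a},\qquad \Upsilon=a^2,
\]
with integer $v$ and $0<a<1$. Let $e_k$ be the probability that a walk with steps $\Lambda$, started at zero, is negative at steps $1,\dots,k-1$ and zero at step $k$. Then $e_1=\mathcal W$, and for $k\ge2$ the number $e_k$ is the sum called $\tilde P_\infty(k)$ in Ref.~\cite{Tan05}.

Put $e(z)=\sum_ke_kz^k$. Take such an excursion with $k\ge2$ and raise its interior by one unit. This divides its weight by $\Upsilon$, and produces an arbitrary string of excursions with at least two steps in total. Hence
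\[
e-\mathcal Wz=\Upsilon\left[(1-e)^{-1}-1-\mathcal Wz\right],
\]
whose solution is
\[
2e=1-\Upsilon+(1-a)^2z-(1-\Upsilon)\sqrt{(1-z)(1-\mathcal W^2z)} .
\]
Up to rescaling, this is the classical generating function of the Narayana polynomials. Cauchy's formula around the branch cut gives, for $k\ge2$,
\begin{align}
e_k&=\frac{1-\Upsilon}{2\pi}\int_{\mathcal W^2}^1x^{k-2}\sqrt{(1-x)(x-\mathcal W^2)}\,dx\nonumber\\
&\sim\frac{(1-a)\sqrt a}{2\sqrt\pi}\,k^{-3/2}\qquad(k\to\infty).
\label{ek}
\end{align}
The multiple sum therefore has $\beta=3/2$ for every value of its parameter.

These numbers give the exact hopping rate for a suitable order of collisions. Let $N=2n-1$ with $n\ge3$. After each brick, drop the next one on the same pair of sites with probability $\Upsilon$, and otherwise two sites further to the right. As in Ref.~\cite{Tan05}, a hop with $|h|\ge2$ is counted when the top level is held by one brick and a second brick reaches it at distance $|h|$.

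\begin{description}
\item[$\langle${\it Theorem 2}$\rangle$]
{\it Let $2\le|h|<N/2$ and $k=\lceil|h|/2\rceil$. In the stationary state of this helical model, the mean number of hops of length $|h|$ per unit increase of the top level is}
\begin{equation}
e_k\,e_{n-k}/e_n .
\label{helix}
\end{equation}
\end{description}

To prove this, group consecutive bricks on the same pair into piles. The height of the $i$-th pile obeys
\[
Y_i=\max\{Y_{i-n},Y_{i-n+1}\}+\xi_i,
\]
where $\Prob(\xi_i=v)=(1-\Upsilon)\Upsilon^{v-1}$ for $v\ge1$. We claim that, modulo a common shift, the stationary law of $n$ consecutive piles is
\begin{equation}
\frac1{Z_n}\,\mathbf 1_{\{Y_n>Y_1\}}\,\Lambda(Y_1-Y_n)\prod_{i=1}^{n-1}\Lambda(Y_{i+1}-Y_i),
\label{stat}
\end{equation}
with $Z_n$ the normalization. The check is the Burke property known from last-passage percolation \cite{Bal06,Bar23}. Multiply the factor $a^{|Y_2-Y_1|}$ by the probability of the next height $Y'>\max\{Y_1,Y_2\}$. This gives $(\Upsilon^{-1}-1)a^{Y'-Y_1}a^{Y'-Y_2}$. The identity
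\[
(\Upsilon^{-1}-1)\!\!\sum_{Y_1<\min\{Y_n,Y'\}}\!\!a^{Y'-Y_1}a^{Y_n-Y_1}=a^{|Y'-Y_n|}
\]
then returns Eq.~(\ref{stat}) for $(Y_2,\dots,Y_n,Y')$. The stationary law is unique, since a tall enough pile followed by a long run of single bricks leads from any state to one fixed state.

Just before pile $n$ is built, the top level is $\max\{Y_1,\dots,Y_{n-1}\}$. Suppose that it is held only by pile $n-k$, with $1\le k\le n-2$. A hop by $2k$ modulo $N$ occurs exactly when $Y_n\ge Y_{n-k}$. For geometric piles, this is more likely than $Y_n=Y_{n-k}$ by the factor $(1-\Upsilon)^{-1}$, which is also the mean number of bricks per pile. By Eq.~(\ref{stat}), the number of such hops per brick is therefore $e_ke_{n-k}/Z_n$. In the same way, the increase of the top level per brick is the probability that $Y_n$ is the strict maximum, namely $e_n/Z_n$. The hop has length $2k$ or $2(n-k)-1$, whichever is smaller. This proves Theorem 2.

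By Eq.~(\ref{ek}) and the Cauchy-Schwarz inequality, $e_{k+1}/e_k$ increases with $k$ for $k\ge2$. Also $e_2/e_1=\Upsilon/(1+a)^2$ is less than $e_3/e_2=(1+\Upsilon)/(1+a)^2$. The rate (\ref{helix}) is thus a nonincreasing function of the distance on every ring. As $N\to\infty$ it tends to $\tilde P_\infty(k)$. For large $|h|$ and $N$ it is asymptotically proportional to
\begin{equation}
\big[\,|h|\,(1-|h|/N)\big]^{-3/2}.
\label{scaling}
\end{equation}

\section{Conclusion and Remarks}
\label{conclusion}

We have shown that the hopping exponent is $3/2$ for a class of rounded bricks in random order, and for unit bricks in helical order. In the first case the square root comes from a sum rule which links near ties to the depth of the profile around its summit. In the second it comes from an explicit stationary state.

The value $1.7$ in Ref.~\cite{Tan05} was obtained for $N\le75$, by fitting a sum over periodic images $\sum_j|h+jN|^{-\beta}$. Equation (\ref{scaling}) shows that this form need not hold. At $|h|=N/2$ the exact enhancement over the pure power law is $2^{3/2}\approx2.83$. The image sum with the same exponent gives $2(1-2^{-3/2})\zeta(3/2)\approx3.38$.

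We expect $\beta=3/2$ also for unit lattice bricks in uniformly random order, but we have not proved it. Equation (\ref{parts}) needs continuous translations, and our constants are not uniform as $W$ approaches the square well. Removing the logarithms from Theorem 1 is also open. Finally, our theorems concern brick models and not the disks themselves. In Hamiltonian systems, slow hydrodynamic fluctuations can change the scaling of Lyapunov vectors at very large distances \cite{Paz16}.

\appendix

\section{Ordering of Optimal Chains}
\label{ordering}

Unroll the ring onto the line and repeat the bricks periodically. Let $\tilde V(x,z)$ be the best weight of a continuation from $x$ to the end point $z$ through bricks later than $s$. We first show that, for $x\le x'$ and $z\le z'$,
\begin{equation}
\tilde V(x,z)+\tilde V(x',z')\ge\tilde V(x,z')+\tilde V(x',z).
\label{cross}
\end{equation}

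Take optimal continuations for the right side. At any moment between drops, the first is on a step from $v$ to $v_+$, and the second on a step from $v'$ to $v'_+$. If $(v-v')(v_+-v'_+)\le0$ at some moment, we exchange their remaining parts. By convexity of $W$ this loses no weight.

Otherwise the two differences always have a common sign, negative at first and positive at the end. The sign cannot change at a drop used by both continuations, because the old $v_+-v'_+$ is then the new $v-v'$. So it changes at a brick of one of them, and that brick lies between the ends of the current step of the other. The other can pass through it with a gain, since $W(d)+W(d')\le W(d+d')$ for $dd'\ge0$. Exchanging the remaining parts there proves Eq.~(\ref{cross}).

Let $z_i$ be the end point, on the line, of the best continuation from $x$ to the copies of $I_i$. Equation (\ref{cross}) has three consequences.

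(a) For almost every $x$, the order $z_i\le z_k$ implies $\pi_i\le\pi_k$.

(b) The point $z_i$ is nondecreasing in $x$ and advances by $N$ per turn. On an interval shorter than $N$, each arc therefore changes its copy at most once. By (a), $\pi_k-\pi_i$ changes sign at most twice there.

(c) If $\theta_i=\theta_k=1$, the test brick strictly raises $K(z)$ for every $z$ between $z_i$ and $z_k$. Indeed, without the test brick $K(z)=H+\tilde V(x',z)$, where $x'$ is the position of an earlier brick with top $H$, or a point of the floor with $H=0$. The function $K_s(x)+u+\tilde V(x,\cdot)-H-\tilde V(x',\cdot)$ is monotone. It is positive at $z_i$ and $z_k$, and hence also at $z$.

We now prove Eq.~(\ref{sign}). The sum $J$ vanishes unless exactly two of the $\theta$'s equal one. Let these be $\theta_i$ and $\theta_{i+1}$, with indices modulo three, so that $J=\pi_{i+1}-\pi_i$. If $J<0$, then $z_{i+1}<z_i$ by (a), and the interval between them contains a whole copy of $I_{i+2}$. By (c) this forces $\theta_{i+2}=1$, a contradiction.

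\section{Height Differences and Merging of Chains}
\label{estimates}

{\it Branching weight.} Let $A$ be a difference of two of the $F$'s. For $g\ge0$, let $g^*(v)$ be the supremum of $g$ within distance $u_0=2b+1$ of $v$. Then
\begin{equation}
\int d\nu\,\langle g(A)|J_{ik}|\rangle\le C\langle g^*(A)\rangle .
\label{fork}
\end{equation}
To see this, replace $u$ by $u+u_0$. By Eq.~(\ref{hazard}), $G(u)\le C\varphi(u+u_0)$. The value of $A$ changes by at most $u_0$, and a nonzero $J_{ik}$ is unchanged. The Mecke formula converts the integral into a sum over actual bricks. Only the last common brick of chains $i$ and $k$ can contribute, and $|J_{ik}|\le2c$. This proves Eq.~(\ref{fork}), and with it Eq.~(\ref{upper}).

{\it Height differences.} In Eq.~(\ref{parts}) take $A=K(y)-K(0)$, $U=K(y')$ and $\phi(v)=e^{\lambda v}$, with $|\lambda|\le1$. Integrating over $0<y'<y$ and using Eq.~(\ref{fork}), we get $|\langle Ae^{\lambda A}\rangle|\le Cy|\lambda|\langle e^{\lambda A}\rangle$. Hence $\langle e^{\lambda A}\rangle\le e^{Cy\lambda^2}$. Now put $\lambda=\pm(1+y)^{-1/2}$ and take a union bound over a grid of unit spacing. This proves Eq.~(\ref{holder}) at any fixed time, with a failure probability below any prescribed power of $1/N$.

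{\it Growth in a short time.} Consider a nonempty chain within a time interval of length $\tau$. Let $\Xi$ be its total thickness, $\Omega$ its total step cost, and $d$ the distance from its first brick to its end point. It has at most $\Xi$ steps, so $\Omega\ge cd-b\Xi$ and
\[
\Xi-\Omega+cd/2\le(1+b/2)\Xi-\Omega/2 .
\]
Let $Q_\tau$ be the largest value of the left side, or zero if that is larger. Drop the cost of the last step on the right, and sum the exponential over all sequences of bricks by the Mecke formula. For a small constant $\gamma>0$ this gives
\begin{equation}
\langle e^{\gamma Q_\tau}\rangle\le N\sum_{k\ge0}\frac{(C\tau)^k}{k!}=Ne^{C\tau}.
\label{chain}
\end{equation}
The increase of $M$ in the interval is at most $Q_\tau$. Letting $\tau\to\infty$, we see that its stationary speed is at most $C$. That speed is at least $G(R+1)\langle|S_R|\rangle$. This proves Eq.~(\ref{size}) in the stationary state, and so for large $t$.

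A brick falling within $1/(4c)$ of a point raises its height by at least $1/2$. For $\tau_0=CL$, every height therefore rises by at least two in every time interval of length $\tau_0$. This holds throughout a period $N^5$, except with probability at most $N^{-3}$.

{\it Merging.} We show that optimal chains merge in polynomial time. The argument is a change of measure, a tool used for coalescence in first-passage percolation in Ref.~\cite{Dem24}.

Condition on the bricks before a time $s_0$, and put $T=N^4$. The {\it root} of a chain is its last brick before $s_0$, with the floor counted as one root. Color the roots red and blue in any way. Call a point red if some best chain to it has a red root, and blue otherwise.

Define a second process from the same bricks. Mark each brick after $s_0$ independently with probability $\epsilon=N^{-11/4}$. Add one to the thickness of a marked brick if it lands on a point which is red in the second process. Since $\varphi(u-1)/\varphi(u)$ is bounded, the relative entropy of this process with respect to the original one is at most $C\epsilon^2NT=CN^{-1/2}$. Their distance in total variation thus tends to zero.

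In the second process, a best chain to a blue point lands only on blue points, so it contains no thickened brick. The height of a blue point is therefore the same as in the original process. In particular, points which are red in the original process are also red in the second.

Suppose that the original process has a red point at time $s_0+T$, and take a best red chain to it. With probability tending to one, all heights have risen by at least $T/\tau_0$ and all new thicknesses are below $CL$. The chain then has at least $T/(CL^2)$ new bricks, all landing on red points. With probability tending to one, more than $cN$ of them are marked. As both profiles have slope at most $c$, the second profile is then strictly higher everywhere, and it has no blue point. Hence, in the original process,
\[
\Prob(\text{some red point})\le\Prob(\text{no blue point})+o(1).
\]
So both colors survive with probability $o(1)$, uniformly in the past and in the coloring.

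If two different roots are strictly best at two points, a random coloring separates them with probability $1/2$. This event therefore also has probability $o(1)$. We use $CL$ consecutive blocks of length $T$, ending at time $t$. Except with probability $N^{-3}$, chains $0,1,2$ have a common root in one of these blocks. This root still determines a height at the start of the block, so it is a brick dropped less than $\tau_0$ earlier.

In summary, with probability at least $1-N^{-2}$ the following hold in the period $[t-N^5,t]$.
\begin{description}
\item[(i)] Equation (\ref{holder}) holds at time $t$ and just before every drop. (The union bound over drops uses the Mecke formula.)
\item[(ii)] Every height rises by at least two in every interval of length $\tau_0$.
\item[(iii)] $Q_{\tau_0}\le CL$ for the interval $[t-\tau_0,t]$.
\item[(iv)] Chains $0,1,2$ share a brick dropped in this period.
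\end{description}

\section{Lower Bound on the Branching Weight}
\label{branching}

Here we prove Eq.~(\ref{lower}). The task is to show that a near tie usually comes with a branching weight of at least $L^{-C}$.

{\it End points.} Except with probability $4L^3/N$, the point $X$ is at least $L^3$ away from $y$ and $y+\ell$. One of chains $1$ and $2$ ends at $X$. The other ends at least $L^3$ away from $X$, and at least $L^3$ away from one of $y$ and $y+\ell$. The reflection which exchanges these two points leaves $D$ unchanged. Hence
\[
q_j\le2\,\Prob(E_j)+4L^3/N,
\]
where $E_j$ is the event that $j\le D<j+1$ and the three end points are mutually at least $L^3$ apart.

{\it Margins.} The {\it deficit} of a brick for $I_i$ is $F_i$ minus the best weight of a chain to $I_i$ through that brick. For a pair $i,k$, let $r$ be the latest brick whose two deficits are both at most $\eta$. Call the pair {\it bad} if $r$ exists but does not lie on both chains.

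The best continuations from $r$ to $I_i$ and $I_k$ share no brick, since a shared brick would be later and would have no larger deficits. Fix everything except the thickness $u$ of $r$. Let $u_*$ be the threshold above which both chains use $r$. A bad pair requires $u_*-\eta\le u<u_*$, and so $u_*>1$. For $u_*<u<u_*+1/2$, on the other hand, $r$ is the last common brick of the two chains. At most one brick has this property. By Eq.~(\ref{hazard}), the first range has at most $C\eta$ times the probability of the second. Also $D$ changes by less than one between them. The Mecke formula gives
\[
\Prob(E_j,\ \text{some pair is bad})\le C\eta\sum_{|i-j|\le1}q_i .
\]
From now on we assume $E_j$, the properties (i)--(iv), and that no pair is bad.

{\it The branching brick.} Let $p$ be the latest brick shared by at least two of the chains. Denote its position, time and top height by $x_p$, $s$ and $H_p$. By (iv), $s\ge t-N^5$. One chain through $p$ ends at a distance $d\ge L^3/2$ from $x_p$. By (i), its part from $p$ onward has weight at least $-CL\sqrt{1+d}$. If $s\ge t-\tau_0$, then (iii) would give $d\le CL^2$. So $s<t-\tau_0$.

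Let $|x-x_p|\le\eta'\equiv\eta/(4c)$, and suppose that chain $i$ passes through $p$. Attach the best continuation from $x$ to $I_i$ to the brick $p$. This loses at most $2c\eta'<\eta$ compared with chain $i$. By (ii), this continuation cannot go directly to its end point. It thus starts with a brick, at a position $x_i$, whose deficit is at most $\eta$. Since no pair is bad, different $i$ give different bricks.

Just before this brick falls we have
\[
K(x_i)\le H_p-W(x_i-x_p)+\eta,\qquad K(x_p)\ge H_p .
\]
By (i), $|x_i-x_p|\le CL^2$.

Two such bricks are also at least $1/(2c)$ apart. Indeed, inserting the earlier one into the continuation which starts with the later one would gain at least $1-2c|x_i-x_k|$. The bound on $W''$ now gives
\begin{equation}
|\pi_i(x)-\pi_k(x)|\ge\eta_0\equiv L^{-C}
\label{split}
\end{equation}
for almost every $x$ with $|x-x_p|\le\eta'$, and for any two chains through $p$.

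{\it Two chains.} If exactly two chains use $p$, then $J\ge\eta_0$ at $p$, by Eqs.~(\ref{sign}) and (\ref{split}). Since $\varphi\le\kappa G$, the Mecke formula bounds the probability of this case by $\kappa B_j/\eta_0$.

{\it Three chains.} If all three chains use $p$, then $J=0$ at $p$, and we compare with a slightly displaced and thinner brick. Regard $p$ as the test brick in Eq.~(\ref{test}). Chain $i$ uses a test brick at $x$ when $u>d_i(x)$, where
\[
d_i(x)=F_i^0-K_s(x)-V_i(x).
\]
Put $d_*=\max_id_i$. Given $s$ and the other bricks, let $\mathcal A$ be the set of positions $x_p$ at which the present case occurs for some thickness. The probability of this case is at most
\begin{equation}
\int ds\left\langle\int_{\mathcal A}G\big(d_*(x)\big)\,dx\right\rangle .
\label{triple}
\end{equation}

Consider the interval $|x-x_p|\le\eta'$ around a point of $\mathcal A$. There $(d_i-d_k)'=\pi_k-\pi_i$ obeys Eq.~(\ref{split}). It changes sign at most twice, by (b) of Appendix~\ref{ordering}. Put $\eta_1=\eta'\eta_0/18$. Then all three differences $|d_i-d_k|$ are at least $\eta_1$ on at least half of the interval. Let $\mathcal A'$ be the union of these subsets. Since $d_*$ has slope at most $2c$,
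\[
G\big(d_*(x_p)\big)\le\frac C{\eta'}\int_{\mathcal A'\cap[x_p-\eta',\,x_p+\eta']}G\big(d_*(x)\big)\,dx .
\]
Integrating over $x_p$, we may replace $\mathcal A$ by $\mathcal A'$ in Eq.~(\ref{triple}) at the cost of a constant factor.

For $x\in\mathcal A'$ and $d_*-\eta_1<u<d_*$, exactly two chains use the test brick, so $J\ge\eta_0$. The original value of $D$ was $V_1(x_p)-V_2(x_p)$, and the new value differs from it by at most $2c\eta'+\eta_1<1$. Moreover $G(u)\ge G(d_*)$. The expression (\ref{triple}) is therefore at most
\[
\frac C{\eta_0\eta_1}\,(B_{j-1}+B_j+B_{j+1}).
\]
Adding the contributions of all cases proves Eq.~(\ref{lower}).

\end{document}
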